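# A short proof of Szarek's criterion for invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szarek proved that a Feller chain on a complete separable metric space has an invariant probability measure if it is equicontinuous at a point whose neighbourhoods are visited with positive upper frequency. We give a short proof of this theorem, including the tightness of the transition probabilities from that point. Both inductive constructions of the original proof are replaced by one application of Baire's theorem and one explicit decreasing sequence of test functions.

## 1. The theorem

Let $(X,\rho)$ be a complete separable metric space, with open balls $B(x,r)$, and let $P$ be a Markov transition kernel on $X$. Write
$$
\mu(f)=\int f\,d\mu,\qquad Pf(x)=\int f(y)\,P(x,dy),\qquad Q_N=\frac1N\sum_{i=1}^N P^i .
$$
The kernel is *Feller* if $Pf$ is continuous for every bounded continuous $f$. A probability measure $\mu$ is *invariant* if $\mu P=\mu$.

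**Theorem 1** (Szarek [1, Proposition 2.1]). *Let $P$ be Feller, and let $z\in X$ satisfy the following two conditions.*

**(C)** *For every bounded Lipschitz $f$, the family $\{P^nf:n\ge1\}$ is equicontinuous at $z$.*

**(E)** *For every open set $U\ni z$ there is $x\in X$ with $\limsup_{N\to\infty}Q_N(x,U)>0$.*

*Then $\{P^n(z,\cdot):n\ge 1\}$ is tight, and $P$ has an invariant probability measure.*

This is the main result of [1] at full strength. Equicontinuity is assumed only at $z$, its modulus may depend on $f$, and the point $x$ may depend on $U$. The tightness assertion is not in the statement in [1], but it is proved there and used in the later results on stability.

### Previous proofs

The simplest complete proof known to me is Szarek's original one. It assumes that tightness fails and then has three parts.

1. Using Ulam's lemma, it recursively builds infinitely many uniformly separated compact sets, each of which receives a fixed amount of mass from $z$ at some time.
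2. A counting argument based on (E) finds points near $z$ that send much less mass near these sets.
3. A gliding-hump induction chooses five sequences together: one of functions, one of points and three of integers. The sum of the functions violates (C).

Lasota and Szarek [2] proved a continuous-time version, and Bessaih, Kapica and Szarek [3, Proposition 2] weakened the lower bound condition (see the account in [6]). Gong and Liu [4] weakened (C) to eventual continuity under stronger forms of (E); see also [5]. Their proof keeps the separated compact sets and adds several extractions of subsequences.

Wędrychowicz and Wiśnicki [6] found a different route through weak sequential completeness. It needs a lower limit in (E), with one initial law for all $U$, so it does not recover Theorem 1.

One can also replace part 3 by quoting the Schur-like property of measures [7, Theorem 3.1]; see also Pachl [8]. This only moves the difficulty, since the proof in [7] is itself a technical argument modelled on Szarek's.

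### What is new

The contribution is the proof in Section 2. It needs no separated compact sets, no Ulam's lemma, no gliding hump and no diagonal extraction. Beyond basic integration and metric topology, it uses two textbook facts.

- **Baire's theorem.** If countably many closed sets cover a nonempty complete metric space, one of them has an interior point.
- **Prokhorov's theorem.** A tight sequence of Borel probability measures on $X$ has a subsequence converging weakly to a probability measure.

The idea is as follows. Baire's theorem gives a Lipschitz function $g$ near which the equicontinuity estimate is uniform. We squeeze $g$ between two monotone sequences of Lipschitz functions, equal to $1$ and to $0$ respectively outside finitely many small balls. The gap between them controls the mass outside those balls. Because the gaps decrease, their long-run averages converge, and this is enough for tightness.

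Two ingredients are borrowed. Obtaining uniformity from Baire's theorem is the classical method of Saks [9]; spaces of uniformly Lipschitz functions under pointwise convergence are likewise standard, as in [8]. The use of (E) through the near-invariance of Cesàro averages comes from Szarek's counting argument.

## 2. Proof of Theorem 1

For bounded Borel $f$ define the seminorms
$$
\omega_k(f)=\sup\bigl\{|P^nf(y)-P^nf(z)|:\ n\ge1,\ y\in B(z,1/k)\bigr\}.
$$
Condition (C) says that $\omega_k(f)\to0$ as $k\to\infty$ for each bounded Lipschitz $f$. Cancelling common terms in two sums gives
$$
\|Q_NP^nf-Q_Nf\|_\infty\le \frac{2n}{N}\,\|f\|_\infty . \tag{1}
$$

Fix $\varepsilon>0$ and a dense sequence $(x_i)$ in $X$, and put $G_j=\bigcup_{i\le j}B(x_i,\varepsilon)$. We shall find $j$ such that
$$
P^n(z,X\setminus G_j)\le5\varepsilon\qquad\text{for all }n\ge1. \tag{2}
$$

**Step 1: Baire's theorem.** Let $L$ be the set of $(1/\varepsilon)$-Lipschitz functions $X\to[0,1]$, with the metric $\sum_i2^{-i}|f(x_i)-f'(x_i)|$. By the common Lipschitz bound, convergence in $L$ is pointwise convergence on $X$, and Cauchy sequences converge pointwise to members of $L$. So $L$ is complete.

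The sets $L_k=\{f\in L:\omega_k(f)\le\varepsilon\}$ are closed by dominated convergence, and they cover $L$ by (C). Hence some $L_k$ has an interior point $g$ in $L$. Fix these $k$ and $g$, and put $U=B(z,1/k)$.

**Step 2: the test functions.** The functions $d_j=\min\bigl(1,\ \varepsilon^{-1}\min_{i\le j}\rho(\cdot,x_i)\bigr)$ belong to $L$, decrease pointwise to $0$, and equal $1$ outside $G_j$. Set
$$
w_j=\max(g,d_j)-\min(g,1-d_j).
$$
Both terms belong to $L$. The first decreases to $g$ and the second increases to $g$, so both lie in $L_k$ for all $j$ from some index $J$ on. Outside $G_j$ the first is $1$ and the second is $0$. Thus
$$
w_j\downarrow0,\qquad \mathbf 1_{X\setminus G_j}\le w_j\le1,\qquad \omega_k(w_j)\le2\varepsilon\quad(j\ge J). \tag{3}
$$

**Step 3: averaging.** By (E) there are $x\in X$, $\alpha>0$ and integers $N_r\to\infty$ such that the measures $\mu_r=Q_{N_r}(x,\cdot)$ satisfy $\mu_r(U)\ge\alpha$ for all $r$. By (1),
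$$
a_j:=\limsup_{r\to\infty}\mu_r(w_j)=\limsup_{r\to\infty}\mu_r(P^nw_j)\qquad\text{for every }n. \tag{4}
$$
The sequence $(a_j)$ is nonincreasing and nonnegative. We can therefore fix $j\ge J$ such that $a_j-a_l<\alpha\varepsilon$ for all $l>j$.

Suppose that $P^nw_j(z)>5\varepsilon$ for some $n$. Since $w_l\downarrow0$, there is $l>j$ with $P^n(w_j-w_l)(z)>5\varepsilon$. By (3), $w_j-w_l\ge0$ and $\omega_k(w_j-w_l)\le4\varepsilon$. Hence
$$
P^nw_j\ge P^nw_l+\varepsilon\mathbf 1_U\qquad\text{on }X.
$$
Integrate against $\mu_r$ and take upper limits. By (4) this gives $a_j\ge a_l+\alpha\varepsilon$, contrary to the choice of $j$. So $P^nw_j(z)\le5\varepsilon$ for every $n$, and (2) follows from (3).

**The standard conclusion.** Let $\eta>0$. For each $m\ge1$, apply (2) with $\varepsilon=2^{-m}\eta/5$, and let $F_m$ be the closure of the resulting finite union of balls. The set $K=\bigcap_mF_m$ is closed and totally bounded, hence compact. Moreover $P^n(z,X\setminus K)\le\eta$ for all $n$. This proves tightness.

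The averages $Q_N(z,\cdot)$ are then tight as well, so a subsequence converges weakly to a probability measure $\mu$. If $f$ is bounded and continuous, so is $Pf$, and (1) with $n=1$ gives $\mu(Pf)=\mu(f)$. Thus $\mu P=\mu$. ∎

## 3. The version with a Lyapunov function

In [1], an *e-chain* is a Feller chain for which $\{P^nf\}$ is equicontinuous on compact sets whenever $f$ is bounded, continuous and has bounded support. The existence theorem for e-chains is obtained there by going back through the main proof. In fact it follows from the statement of Theorem 1.

**Corollary 2** ([1, Theorem 2.2]). *Let $P$ be an e-chain satisfying (E) at some point $z$. Let $V:X\to[0,\infty)$ be continuous, with $V(x)\to\infty$ as $\rho(x,x_0)\to\infty$ for some $x_0\in X$. Suppose that*
$$
PV\le\lambda V+b\mathbf 1_{B(x_0,R)}
$$
*for some $\lambda<1$ and finite $b,R$. Then both conclusions of Theorem 1 hold.*

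*Proof.* We check (C). We may assume $\lambda,b\ge0$, and iteration gives $P^nV(z)\le V(z)+b/(1-\lambda)$. Let $0<\varepsilon<1$. By Markov's inequality, some sublevel set $D$ of $V$ satisfies $P^n(z,D)\ge1-\varepsilon$ for all $n$. The set $D$ is bounded, so the Lipschitz function $\chi=\max(0,1-\rho(\cdot,D))$ has bounded support.

Let $f$ be Lipschitz with $|f|\le1$. Then $|P^n((1-\chi)f)|\le1-P^n\chi$. The right side is at most $\varepsilon$ at $z$, and at most $\varepsilon+\omega_k(\chi)$ on $B(z,1/k)$. Therefore
$$
\omega_k(f)\le\omega_k(\chi f)+\omega_k(\chi)+2\varepsilon .
$$
A convergent sequence together with its limit is compact, so equicontinuity on compact sets implies equicontinuity at $z$. The first two terms on the right thus tend to $0$ as $k\to\infty$. Since $\varepsilon$ was arbitrary, (C) holds. ∎

## 4. What else the proof gives

Steps 1–3 do not use the Feller property, and they use the semigroup structure only through (4). They therefore prove a statement about arbitrary families of kernels.

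**Proposition 3.** *Let $\mathcal T$ be a family of Markov kernels on $X$, and let $z\in X$. Assume the following.*

1. *For every bounded Lipschitz $f$, the family $\{Tf:T\in\mathcal T\}$ is equicontinuous at $z$.*
2. *For every open $U\ni z$ there is a sequence of probability measures $\mu_r$ such that $\inf_r\mu_r(U)>0$, and $\mu_r(Tf)-\mu_r(f)\to0$ for each $T\in\mathcal T$ and each bounded Lipschitz $f$.*

*Then $\{T(z,\cdot):T\in\mathcal T\}$ is tight.*

*Proof.* In the tightness argument of Section 2, replace $P^n$ by $T\in\mathcal T$, and take the measures $\mu_r$ of Step 3 from assumption 2. Identity (4) holds because each $w_j$ is bounded and Lipschitz. Nothing else changes. ∎

This covers three variants of Theorem 1, for whose statements I claim no priority.

- **Varying initial laws** (compare [3]). Condition (E) may be weakened to $\limsup_N\sup_\nu(\nu Q_N)(U)>0$, where $\nu$ ranges over probability measures. Take $\mu_r=\nu_rQ_{N_r}$ for suitable $\nu_r$ and $N_r\to\infty$, and use (1).
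- **Cesàro equicontinuity.** For the existence of an invariant measure, it suffices to assume (C) with $Q_n$ in place of $P^n$. Take $\mathcal T=\{Q_n:n\ge1\}$. Assumption 2 follows by averaging (1).
- **Continuous time** (compare [2]). For a jointly measurable Feller semigroup satisfying the analogues of (C) and (E), take $\mathcal T=\{P_t:t\ge0\}$ and $Q_s=s^{-1}\int_0^sP_t\,dt$. The estimate $\|Q_sP_tf-Q_sf\|_\infty\le2t\|f\|_\infty/s$ replaces (1).

In each case the Cesàro averages started at $z$ are tight, and the last paragraph of Section 2 gives an invariant probability measure.
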